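# Approximation Schemes for Weighted Tree Search via Approximate Dynamic Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the weighted tree search problem, a hidden vertex of a tree must be located by queries with non-uniform costs. Minimizing the worst-case search cost is strongly NP-hard. The best polynomial-time approximation ratio has been $O(\sqrt{\log n})$ since 2017, and the existence of a constant-factor approximation has remained open. We give an efficient polynomial-time approximation scheme that runs in almost-linear time for every fixed accuracy. We give such a scheme for the average search cost as well, where the best known ratio was $4+\epsilon$. Both results hold for vertex and edge queries, and both extend to graphs of bounded treewidth. Our approach carries the state pruning method developed by Aouad and Segev for incremental knapsack over to tree decompositions. The main new ingredient is a rounding schedule that can be applied at every level of the decomposition while keeping the accumulated error small.

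## 1. Introduction

Binary search is among the best understood procedures in algorithm design, provided that the items are linearly ordered and all comparisons cost the same. Either assumption can be dropped at little expense: optimal worst-case strategies are computable in polynomial time both for weighted paths and for unweighted trees. Dropping the two together gives a problem whose approximability has been studied for twenty years.

**The weighted tree search problem.** We are given a tree, one of whose vertices is a hidden target. Querying a vertex $v$ costs $w(v)$. The answer either confirms that $v$ is the target or names the component containing the target once $v$ is removed. In the edge variant, we query an edge and learn on which side the target lies. The goal is an adaptive strategy of minimum cost, either for the worst target or on average over a given distribution. Section 1.2 gives the formal model. Applications include locating faults in software, assembling products in parallel, and scheduling database joins.

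**Previous work.** The known results fall into four groups.

- *Exact algorithms and hardness.* With uniform costs, the worst-case problem is solvable in linear time (Schäffer 1989, Lam and Yue 2001). With general costs, it is strongly NP-hard for both query types (Dereniowski 2006, Dereniowski and Nadolski 2006).

- *Worst-case approximations.* For edge queries, the $O(\log n)$ ratio of Dereniowski (2006) was improved to $O(\log n/\log\log\log n)$ by Cicalese et al. (2012) and to $O(\log n/\log\log n)$ by Cicalese et al. (2016). The closest work to ours is that of Dereniowski et al. (2017). For both query types, they obtained a $(1+\epsilon)$-approximation in $n^{O(\log n/\epsilon^2)}$ time and an $O(\sqrt{\log n})$-approximation in polynomial time. A constant ratio is known for monotone costs (Dereniowski and Wrosz 2022).

- *Average case, uniform costs.* Vertex queries admit a PTAS (Berendsohn and Kozma 2022). The edge variant is NP-hard (Cicalese et al. 2009) and has a $3/2$-approximation on general trees (Høgemo 2024).

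- *Average case, general costs.* Szyfelbein (2025) gave a $(4+\epsilon)$-approximation for both query types. See Szyfelbein (2026) for a recent overview of these variants.

**Research questions.** Szyfelbein (2025) closes with two questions about trees. Does the worst-case problem admit a polynomial-time constant-factor approximation? Is the average-case problem hard to approximate within some constant? We answer the first positively and the second negatively.

### 1.1. Our contributions

Our results apply to every connected graph. They are stated in terms of its number of vertices $n$ and its treewidth $k$, so trees correspond to $k=1$. We write $W\ge2$ for an upper bound on the finite numbers in the input, and $\tilde O(f)=f\cdot(\log f)^{O(1)}$.

**Theorem 1.** *For every $\epsilon\in(0,1)$, a strategy whose worst-case cost is within factor $1+\epsilon$ of optimal can be computed deterministically in time $2^{\tilde O(k/\epsilon)}\cdot n^{1+o(1)}\cdot(\log W)^{O(1)}$.*

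**Theorem 2.** *For every $\epsilon\in(0,1)$, a strategy whose average cost is within factor $1+\epsilon$ of optimal can be computed deterministically in time $2^{\tilde O(k/\epsilon^2)}\cdot n^{1+o(1)}\cdot(\log W)^{O(1)}$.*

By strong NP-hardness, Theorem 1 cannot be improved to an FPTAS, even on trees, unless $\mathrm P=\mathrm{NP}$.

Our design follows the incremental knapsack scheme of Aouad and Segev (2020). They prune an exponential dynamic program by rounding each state up, with a granularity proportional to the weight that the state has accumulated, and then count the rounded states. This gives a super-optimal, slightly infeasible solution when the relevant scales span a bounded range. They handle general instances through randomly shifted clusters of scales. We use both layers.

**Approximation scheme for bounded ranges.** Section 2 develops a dynamic program over a tree decomposition of logarithmic depth. An exact state must record how the queries inside a region are interleaved with those outside it. We compress this information by rounding up the outside cost that precedes each inside query. Unlike in the knapsack setting, the same query is rounded at $\Theta(\log n)$ levels, so errors accumulate. We therefore round only the cost of vertices that left the region recently, as determined by the binary representation of the current depth. Each vertex then enters only $O(\log\log n)$ error terms of any target. For fixed $k$ and $\epsilon$, a state needs just $O((\log\log n)^3)$ coordinates. This yields Theorem 1.

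**Average-case approximation scheme.** Section 3 divides the cost axis into clusters of bounded range, solves one problem per cluster, and concatenates the resulting strategies. This yields Theorem 2.

### 1.2. Problem formulation

An instance is a connected graph $G=(V,E)$ with $n\ge2$ vertices. Each vertex $v$ has a query cost $w(v)\in\mathbb N_0\cup\{\infty\}$, a terminal cost $c(v)\in\mathbb N_0$ with $c(v)\le w(v)$, and a likelihood $\pi(v)\in\mathbb N_0$. The terminal cost is paid when $v$ is the only remaining candidate. Thus $c\equiv0$ is the convention of Dereniowski et al. (2017), and $c=w$ is that of Szyfelbein (2025). Vertices of infinite cost cannot be queried and are assumed to be pairwise non-adjacent. We write $w(S)=\sum_{v\in S}w(v)$.

An *elimination forest* is a rooted forest $F$ on $V$ in which every edge of $G$ joins a vertex to one of its ancestors. Let $\mathrm{anc}_F(x)$ be the set of proper ancestors of $x$, and let $F_x$ be the vertex set of the subtree rooted at $x$. A *solution* is an elimination forest in which all vertices of infinite cost are leaves. Since $G$ is connected, a solution is a tree. The cost of target $x$ is

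$$C_F(x)=w(\mathrm{anc}_F(x))+\begin{cases}c(x)&\text{if $x$ is a leaf of $F$,}\\ w(x)&\text{otherwise.}\end{cases}$$

The worst-case objective is $\max_xC_F(x)$, and the average-case objective is $\Psi(F)=\sum_x\pi(x)C_F(x)$.

**Equivalence with search strategies.** A solution is *tight* if every set $F_v$ induces a connected subgraph of $G$. Equivalently, every vertex has a neighbor in the subtree of each of its children. Tight solutions are exactly the decision trees of search strategies.

For a linear order $\sigma$ on $V$, let $F^\sigma$ be the decision tree that always picks the $\sigma$-first vertex of the current component. It can be built in near-linear time by union-find. We use two elementary facts:

- **(P1)** If $u\in\mathrm{anc}_{F^\sigma}(x)$, then $u$ is the $\sigma$-first vertex of some $u$–$x$ path in $G$.
- **(P2)** In any elimination forest, every path of $G$ contains a vertex that is an ancestor of all its other vertices.

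The first holds because $u$ is first in the connected set $F^\sigma_u$. The second follows by induction along the path.

Now let $F$ be any solution, and let $\sigma$ order the vertices by depth in $F$. By (P1) and (P2), $\mathrm{anc}_{F^\sigma}(x)\subseteq\mathrm{anc}_F(x)$ for all $x$. In particular, leaves remain leaves. Hence every solution can be made tight without increasing the cost of any target.

### 1.3. Connections to other problems and techniques

**Edge queries and hierarchical clustering.** Edge queries reduce to our model by subdivision, as in Dereniowski et al. (2017). Each new vertex has likelihood $0$, and both of its costs equal the cost of its edge. Original vertices receive $w=\infty$ and $c=0$. The treewidth does not increase, so both theorems cover edge queries.

With unit likelihoods on the original vertices, $\Psi(F)=\sum_{e\in E}w(e)|F_e\cap V|$. Its minimum equals that of the clustering objective of Dasgupta (2016), which charges each edge $e$ the product of $w(e)$ and the size of the smallest cluster containing both endpoints. Indeed, a tight solution defines a hierarchy in which $F_e\cap V$ is a cluster containing both endpoints of $e$. Conversely, a hierarchy gives a solution of the same value when each cluster is replaced by a path of the edges cut there. Theorem 2 therefore gives an approximation scheme for this objective on connected graphs of bounded treewidth.

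**Treedepth.** When $c=w$, the worst-case optimum is the weighted treedepth of $G$. Bonnet et al. (2025) proved that, under the Exponential Time Hypothesis, approximating unweighted treedepth within some constant greater than $1$ requires time $2^{n/(\log n)^{O(1)}}$. Under that hypothesis, the dependence on $k$ in Theorem 1 is optimal up to polylogarithmic factors in the exponent.

**Related techniques.** Lemma 1 below is an approximate, weighted analogue of the Dealternation Lemma of Bojańczyk and Pilipczuk (2017) for treewidth, which goes back to Bodlaender and Kloks (1996). Reidl et al. (2014) store partial elimination forests along a tree decomposition, as we do. Our rounding schedule uses the intervals of Fenwick (1994), in the spirit of the merge-and-reduce summaries of Munro and Paterson (1980). The concatenation in Section 3 adapts the method of Sitters (2014) for the traveling repairman problem.

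## 2. Approximation Scheme for Bounded Ranges

Throughout, we assume without loss of generality that $1/\epsilon$ is an integer and that $\epsilon\le1/2$.

### 2.1. The penalty problem

**Auxiliary formulation.** For $T>0$ and $\rho\ge1$, a non-decreasing function $g:[0,\infty)\to[0,\infty)$ is *$(T,\rho)$-bounded* if it is constant on $[0,T]$ and constant on $(\rho T,\infty)$. Let

$$\mathrm{OPT}_g=\min_F\sum_{x\in V}\pi(x)\,g(C_F(x)),$$

and let $F^*$ be a tight solution attaining this minimum. We show that $\mathrm{OPT}_g$ can be matched if search costs are discounted by a factor of $1+\epsilon$.

**Theorem 3.** *Let $g$ be $(T,\rho)$-bounded, and let $\alpha=\frac k\epsilon\log_2(4\rho)$. With $2^{\tilde O(\alpha)}n^{1+o(1)}$ arithmetic operations and evaluations of $g$, we can compute a solution $F$ such that*

$$\sum_{x\in V}\pi(x)\,g\!\left(\frac{C_F(x)}{1+\epsilon}\right)\le\mathrm{OPT}_g .$$

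**Immediate consequence: proof of Theorem 1.** Take $\pi\equiv1$, $\rho=1$, and $g(z)=\mathbb 1[z>T]$. Call $T$ *successful* if the returned solution has worst-case cost at most $(1+\epsilon)T$. By Theorem 3, every $T$ that is at least the worst-case optimum is successful. In particular, $nW$ is successful.

If $T=1/3$ is successful, integrality gives a solution of cost $0$. Otherwise the optimum is positive, and binary search finds a successful integer $T\in[1,nW]$ such that $T=1$ or $T-1$ is unsuccessful. This $T$ is at most the optimum. We make $O(\log(nW))$ calls, on numbers with $(\log(nW)/\epsilon)^{O(1)}$ bits. ∎

### 2.2. Preliminaries: Regions and exits

**Balanced decomposition.** A tree decomposition of width at most $2k+1$ can be computed in $2^{O(k)}n$ time (Korhonen 2021). A decomposition of width $k'$ can be converted within the same time bound into a rooted binary one of width at most $3k'+2$ and depth $O(\log n)$ (Bodlaender and Hagerup 1998).

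We fix such a decomposition. Its bags $X_\nu$ have size at most $b=6k+6$. By adding empty bags, we assume that every internal node has two children and every leaf has an empty bag. Let $H=\Theta(\log n)$ be an integer upper bound on its depth. Set

$$\gamma=\epsilon/7,\qquad r=\lfloor\log_2H\rfloor+1,\qquad\eta=\gamma/r .$$

**Regions.** Let $V_\nu$ be the union of the bags in the subtree of $\nu$. The *boundary* $B_\nu$ is the intersection of $X_\nu$ with its parent's bag, and is empty at the root. The *region* of $\nu$ is $Q_\nu=V_\nu\setminus B_\nu$. It consists of the vertices that appear only in bags of the subtree of $\nu$. We use the following standard properties:

- If $\nu$ has children $\nu_1,\nu_2$, then $Q_\nu$ is the disjoint union of $X_\nu\setminus B_\nu$, $Q_{\nu_1}$, and $Q_{\nu_2}$. The region of the root is $V$.
- Every edge of $G$ leaving $Q_\nu$ ends in $B_\nu$.

**Solutions with few exits.** An *exit* of a set $Q$ in a solution $F$ is a parent–child pair of $F$ whose parent is in $Q$ and whose child is not. Define

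$$L=2+\lfloor\log_{1+\eta}(1+2\rho H)\rfloor,\qquad M=2br(L+1)=O(\alpha r^3).$$

The next lemma is our main structural result. We prove it in Section 2.3.

**Lemma 1.** *There is a tight solution $F^\circ$ such that:*

*(a) Few exits: every region has at most $M$ exits in $F^\circ$.*

*(b) Small delay: $C_{F^\circ}(x)\le(1+3\gamma)\max\{C_{F^*}(x),T\}$ whenever $C_{F^*}(x)\le\rho T$.*

### 2.3. The postponement operation: Definitions and properties

Fix a tight solution $F$ and a node $\nu$. Write $Q=Q_\nu$ and $B=B_\nu$.

**Skeleton and corridors.** The *skeleton* consists of the vertices $v$ with $F_v\cap B\ne\emptyset$. Every exit $(z,y)$ of $Q$ lies in the skeleton. Indeed, $F_y\cup\{z\}$ is connected and meets both $Q$ and its complement, so $F_y$ contains a vertex of $B$.

A skeleton vertex is *key* if it belongs to $B$ or has at least two skeleton children. All leaves of the skeleton are in $B$, so there are fewer than $2b$ key vertices. Deleting them splits the skeleton into downward paths, called *corridors*. Each corridor ends just above a different key vertex, so there are fewer than $2b$ corridors. Likewise, fewer than $2b$ skeleton edges have a key vertex as their parent.

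For a corridor vertex $v$, let $P(v)$ consist of $v$ and the subtrees of its non-skeleton children. This set is connected and avoids $B$. Hence

$$P(v)\subseteq Q\ \text{ if }v\in Q,\qquad P(v)\cap(Q\cup B)=\emptyset\ \text{ if }v\notin Q. \tag{1}$$

We write $P(S)=\bigcup_{v\in S}P(v)$.

**Runs, gaps, and swaps.** A *run* is a maximal subpath of a corridor that lies in $Q$. A *gap* is the subpath between two consecutive runs of the same corridor. To *swap* a run $R$ with the gap $\Gamma$ below it, we exchange their positions in the corridor, with every vertex keeping its non-skeleton children. This joins $R$ to the next run. The following lemma is proved in Appendix A.1.

**Lemma 2.** *Swapping $R$ with $\Gamma$ has the following properties:*

*(a) The result is a tight solution. The leaves, the key vertices, the vertex sets of the corridors, and the sets $P(v)$ are unchanged.*

*(b) The vertices of $P(R)$ gain exactly $\Gamma$ as new ancestors. No other vertex gains an ancestor.*

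*(c) If $Q'\supseteq Q$ or $Q'\cap Q=\emptyset$, the number of exits of $Q'$ does not increase.*

**Processing a node.** For an integer $t\ge1$, let $t^-$ be obtained by clearing the lowest set bit of $t$. If $\nu$ has depth $t\ge1$, its *anchor* is its ancestor $\mu$ at depth $t^-$. Let $D_\nu=Q_\mu\setminus Q_\nu$.

For a run $R$, define

$$\varphi(R)=w(D_\nu\cap\mathrm{anc}_F(x)),\qquad x\in P(R).$$

By (1), this does not depend on the choice of $x$. The *class* of $R$ is $\lfloor\log_{1+\eta}(1+H\varphi(R)/T)\rfloor$ if $\varphi(R)\le2\rho T$, and is $\infty$ otherwise. There are at most $L$ classes, and classes are non-decreasing down each corridor.

A gap is *closable* if it is contained in $D_\nu$ and its two adjacent runs have the same class. All these notions are evaluated before any swap at $\nu$.

To *process* $\nu$, consider each maximal sequence $R_1,\Gamma_1,R_2,\dots,\Gamma_{q-1},R_q$ of runs joined by closable gaps. Swap $R_1$ with $\Gamma_1$, then $R_1\cup R_2$ with $\Gamma_2$, and so on. The sequence becomes $\Gamma_1,\dots,\Gamma_{q-1},R_1,\dots,R_q$. In effect, each $\varphi(R_i)$ is rounded up to $\varphi(R_q)$.

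**Lemma 3.** *Let $F$ be the solution just before $\nu$ is processed, and let $\mu$ be the anchor of $\nu$.*

*(a) After processing, the number of exits of $Q_\nu$ is at most the number of exits of $Q_\mu$ in $F$, plus $2b(L+1)$.*

*(b) Vertices outside $Q_\nu$ gain no ancestors. If $x\in Q_\nu$ and $w(\mathrm{anc}_F(x))\le2\rho T$, the ancestors gained by $x$ have total cost at most $\eta\,\big(w(D_\nu\cap\mathrm{anc}_F(x))+T/H\big)$.*

*Proof.* For (a), we first count the gaps that are not closable. A gap not contained in $D_\nu$ has a highest vertex outside $Q_\mu$. The parent of this vertex lies in $Q_\mu$, so the pair is an exit of $Q_\mu$. Different gaps give different exits. Every other non-closable gap separates two different classes, so each corridor has at most $L-1$ of them.

After processing, each corridor has at most one more run than it had non-closable gaps. Each run contributes at most one exit of $Q_\nu$, and key vertices contribute fewer than $2b$ in total. The excess over the exits of $Q_\mu$ is therefore at most $2b(L-1)+2b+2b$.

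For (b), Lemma 2(b) shows that $x$ gains ancestors only if $x\in P(R_i)\subseteq Q_\nu$ for a run $R_i$ in one of the sequences above. It then gains $\Gamma_i\cup\dots\cup\Gamma_{q-1}\subseteq D_\nu$, whose cost is $\varphi(R_q)-\varphi(R_i)$. If $w(\mathrm{anc}_F(x))\le2\rho T$, the common class of these runs is finite. Hence

$$1+H\varphi(R_q)/T<(1+\eta)\big(1+H\varphi(R_i)/T\big),$$

which rearranges to the stated bound. ∎

**Proof of Lemma 1.** Starting from $F^*$, process all non-root nodes in order of non-decreasing depth. Let $F^\circ$ be the result. By Lemma 2(a), it is tight and has the same leaves as $F^*$.

*Item (a).* When a node is processed, the region of every earlier node either contains its region or is disjoint from it. By Lemma 2(c), the number of exits of a region never increases after its node has been processed. The root region has no exits. Passing to the anchor clears one bit of the depth, so every node reaches the root within $r$ such steps. Lemma 3(a) now gives the bound $2br(L+1)=M$.

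*Item (b).* Fix $x$ with $C_{F^*}(x)\le\rho T$. The nodes whose regions contain $x$ form a path $\nu_0,\dots,\nu_h$ from the root, with $h\le H$. Write $D_t=D_{\nu_t}$ for $t\ge1$.

The key observation is that *every vertex belongs to at most $r$ of the sets $D_1,\dots,D_h$.* To see this, consider a vertex $u\notin Q_{\nu_h}$, and let $j$ be the first index with $u\notin Q_{\nu_j}$. Then $u\in D_t$ exactly when $j\in(t^-,t]$. These intervals have lengths in $\{1,2,\dots,2^{r-1}\}$, and intervals of the same length are disjoint.

Let $S_0=\mathrm{anc}_{F^*}(x)$. Let $S_t$ be the union of $S_{t-1}$ and the ancestors that $x$ gains when $\nu_t$ is processed. By Lemma 3(b), $x$ gains ancestors at no other node. We prove by induction on $t$ that

$$w(S_t)\le\frac{w(S_0)+\gamma T}{1-\gamma}. \tag{2}$$

The case $t=0$ is clear. The right-hand side is at most $2\rho T$. Thus, by the induction hypothesis, the bound of Lemma 3(b) applies at each of $\nu_1,\dots,\nu_t$, and

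$$w(S_t)\le w(S_0)+\eta\sum_{\tau=1}^t\left(w(D_\tau\cap S_t)+\frac TH\right)\le w(S_0)+\eta r\,w(S_t)+\eta T .$$

The set $S_t$ contains no leaves, so $w(S_t)$ is finite. Since $\eta r=\gamma$, inequality (2) follows.

Finally, $\mathrm{anc}_{F^\circ}(x)\subseteq S_h$, and $x$ is a leaf of both solutions or of neither. Therefore $C_{F^\circ}(x)\le(C_{F^*}(x)+\gamma T)/(1-\gamma)$. This gives (b), because $(1+\gamma)/(1-\gamma)\le1+3\gamma$. ∎

### 2.4. The approximate dynamic program

We now describe a region by a few blocks, keeping only two rounded numbers for each block. The first bounds the delay that the block imposes on queries below it. The second bounds the delay that the block can tolerate from queries above it.

**Scaling.** Let $\delta=\gamma T/n$. Replace every finite query or terminal cost $z$ by $\lceil\min\{z,3\rho T\}/\delta\rceil$. Denote the new costs by $w'$ and $c'$, and the new target costs by $C'_F$. Since a target cost has at most $n$ terms, every solution satisfies

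$$\min\{C_F(x),3\rho T\}\le\delta\,C'_F(x)\le C_F(x)+\gamma T. \tag{3}$$

**The grid.** Let $\theta=2^{-\ell}$ be the largest power of two that is at most $\gamma/(4H+2)$. Then $(1+\theta)^{2H+1}\le1+\gamma$. Let $Z$ be the smallest power of two that is at least $2n(3\rho T/\delta+1)$. Thus $Z$ is at least twice the sum of all finite scaled query costs.

The grid $\mathcal G$ consists of the integers in $[0,Z]$ with at most $\ell+1$ significant binary digits. Its size is $O(\frac H\epsilon\log\frac{n\rho}\epsilon)$. Write $\lceil\cdot\rceil_{\mathcal G}$ and $\lfloor\cdot\rfloor_{\mathcal G}$ for rounding up and down to the grid, with $\lceil z\rceil_{\mathcal G}=\infty$ for $z>Z$. For integers $z\in[0,Z]$ and reals $y\in[0,Z]$,

$$\lceil z\rceil_{\mathcal G}\le(1+\theta)z,\qquad\lfloor z\rfloor_{\mathcal G}\ge\frac z{1+\theta},\qquad\lceil y\rceil_{\mathcal G}\le(1+\theta)y+1. \tag{4}$$

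**Blocks and assemblies.** A *block* is a non-empty rooted forest on a subset of $V$, with one distinguished vertex called its *port*. Its *spine* consists of the port and the port's ancestors in the block. A single vertex is regarded as a block.

An *assembly* is a rooted forest whose elements are disjoint blocks. Its *expansion* is obtained by making the roots of each block children of the port of its parent block. For vertices $u$ and $x$ in different blocks, $u$ is an ancestor of $x$ in the expansion exactly when $u$ lies on the spine of its block and this block is an ancestor of the block of $x$.

The *restriction* of a rooted forest to a subset of its elements is the forest on that subset with the inherited ancestor relation.

**Merges.** Two blocks $\beta_1,\beta_2$ can be merged in the three situations below. If they carry labels $(a_1,s_1)$ and $(a_2,s_2)$, the last column gives the new label.

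| Rule | Condition | New block | New label |
|---|---|---|---|
| M1 | $\beta_2$ is a leaf and a child of $\beta_1$ | Attach $\beta_2$ to the port of $\beta_1$; keep the port of $\beta_1$ | $(a_1,\ \min\{s_1,s_2-a_1\})$ |
| M2 | $\beta_2$ is the only child of $\beta_1$ | Attach $\beta_2$ to the port of $\beta_1$; keep the port of $\beta_2$ | $(a_1+a_2,\ \min\{s_1,s_2-a_1\})$ |
| M3 | Both are leaves, and they are siblings or both roots | Take their disjoint union; keep the port of $\beta_1$ | $(a_1,\ \min\{s_1,s_2\})$ |

A merge does not change the expansion. In the assembly, it puts the new block in place of $\beta_1$, deletes $\beta_2$, and preserves all other ancestor relations.

**Commitments.** A *commitment* for a vertex $v$ consists of a deadline $d(v)\in\mathcal G$ and one of two modes:

- *Queried*, allowed only if $w'(v)<\infty$. Set $\hat w(v)=w'(v)$ and $\hat C(v)=d(v)+w'(v)$.
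- *Terminal.* Set $\hat w(v)=\infty$ and $\hat C(v)=d(v)+c'(v)$.

The deadline will bound the cost of the ancestors of $v$. The *charge* of the commitment is $\pi(v)\,g(\delta\hat C(v)/(1+\epsilon))$.

**States.** Let $K=b+2M$. A state at $\nu$ is a rooted forest $\Sigma$ whose elements are the vertices of $B_\nu$ and at most $K$ *tokens*. A token stands for a block, but records only a label $(a,s)\in(\mathcal G\cup\{\infty\})\times\mathcal G$.

**Transitions.** Let $\Sigma_1,\Sigma_2$ be states at the children $\nu_1,\nu_2$ of $\nu$. A transition produces a state at $\nu$ in four steps.

1. *Interleave.* Choose a rooted forest on $X_\nu$ and the tokens of $\Sigma_1$ and $\Sigma_2$. Its restriction to the elements of $\Sigma_i$ must be $\Sigma_i$, for $i=1,2$. Every edge of $G[X_\nu]$ must join a vertex to one of its ancestors.
2. *Commit.* Choose a commitment for each $v\in X_\nu\setminus B_\nu$, and turn $v$ into a token labeled $(\hat w(v),d(v))$.
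3. *Merge.* Apply any sequence of merges to pairs of tokens that leaves at most $K$ tokens. Every label created must have $s\ge0$.
4. *Round.* Replace each label $(a,s)$ by $(\lceil a\rceil_{\mathcal G},\lfloor s\rfloor_{\mathcal G})$.

**Recursive equations.** At a leaf of the decomposition, the empty state has value $0$ and all other states have value $\infty$. At an internal node,

$$\Phi(\nu,\Sigma)=\min\big\{\Phi(\nu_1,\Sigma_1)+\Phi(\nu_2,\Sigma_2)+\text{the charges in step 2}\big\},$$

where the minimum is over all transitions that produce $\Sigma$. Let $\Phi^*$ be the smallest value of a root state that consists of a single token.

### 2.5. Analysis: Running time and performance guarantee

Three questions remain. How long does the program take? Does it produce a solution whose discounted penalty is at most $\Phi^*$? Is $\Phi^*\le\mathrm{OPT}_g$? Lemmas 4–6 answer them and together prove Theorem 3.

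**Answer 1: Running time.**

**Lemma 4.** *The program can be solved with $2^{O(\alpha\log^4\alpha)}n^{1+o(1)}$ operations.*

*Proof.* Every forest in a transition has at most $N=b+2K=O(\alpha r^3)$ elements. There are $N^{O(N)}$ such forests, $N^{O(N)}$ merge sequences, and $|\mathcal G|^{O(N)}$ choices of labels and commitments. Since $\log(N|\mathcal G|)=O(r+\log\alpha)$, the work per node is

$$2^{O(\alpha r^3(r+\log\alpha))}.$$

If $\alpha\le(\log n)^{1/3}$, the exponent is $O(\sqrt{\log n})$. Otherwise $r=O(\log\alpha)$, and the exponent is $O(\alpha\log^4\alpha)$. The decomposition has at most $2^{O(k)}n$ nodes, and $k\le\alpha$. ∎

**Answer 2: Feasibility.**

**Lemma 5.** *If $\Phi^*<\infty$, tracing back the program gives a solution $F$ with $\sum_x\pi(x)\,g(C_F(x)/(1+\epsilon))\le\Phi^*$.*

*Proof.* Perform the chosen transitions on actual blocks, from the bottom up. Each vertex receives exactly one commitment, and the charges sum to $\Phi^*$. We claim that at every node $\nu$, the expansion is an elimination forest of $G[V_\nu]$, and that every block $\beta$ with label $(a,s)$ satisfies

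$$\hat w(\text{spine of }\beta)\le a,\qquad s+\hat w(\mathrm{anc}_\beta(x))\le d(x)\quad\text{for all }x\in\beta. \tag{5}$$

Every edge of $G[V_\nu]$ lies within $X_\nu$, $V_{\nu_1}$, or $V_{\nu_2}$. Step 1 handles edges within $X_\nu$ explicitly. It preserves ancestor relations between the blocks of each child, and hence between their vertices. Steps 2–4 do not change the expansion. This proves the first claim.

The singletons created in step 2 satisfy (5). In M1 and M2, the vertices of $\beta_2$ gain the spine of $\beta_1$ as ancestors within the block. This spine has $\hat w$-cost at most $a_1$, and the new label has $s\le s_2-a_1$. The new spine is the union of the two spines in M2, and is that of $\beta_1$ in M1 and M3. No other vertex gains ancestors within its block. Thus merges preserve (5), and so does step 4.

At the root, the single block is an elimination forest $F$ of $G$. As $s\ge0$, we have $\hat w(\mathrm{anc}_F(x))\le d(x)<\infty$ for every $x$. All terminal vertices are therefore leaves. It follows that $F$ is a solution and that $C'_F(x)\le\hat C(x)$.

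If $C_F(x)\le3\rho T$, then (3) gives $C_F(x)\le\delta\hat C(x)$. Otherwise, (3) gives $\delta\hat C(x)/(1+\epsilon)>\rho T$, where $g$ attains its maximum. In both cases, the term of $x$ is at most its charge. ∎

**Answer 3: Performance guarantee.**

**Lemma 6.** *$\Phi^*\le\mathrm{OPT}_g$.*

*Proof.* We construct transitions that follow the solution $F^\circ$ of Lemma 1.

*The forests.* Start with the assembly $\mathcal A=F^\circ$, in which all blocks are singletons. Visit the decomposition in post-order. At node $\nu$, apply merges in $\mathcal A$ to pairs of blocks contained in $Q_\nu$, ignoring labels, until none applies. The expansion of $\mathcal A$ remains $F^\circ$ throughout. The next claim is proved in Appendix A.2.

**Claim 1.** *After the visit to $\nu$, at most $K$ blocks are contained in $Q_\nu$.*

Let $\Sigma_\nu$ be the restriction of $\mathcal A$, at that moment, to these blocks and the vertices of $B_\nu$.

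A vertex of $X_\nu$ can belong only to the regions of $\nu$ and its ancestors, so it is still a singleton when the visit to $\nu$ begins. At that time, restrict $\mathcal A$ to $X_\nu$ and the blocks in $Q_{\nu_1}\cup Q_{\nu_2}$. This forest is a valid choice in step 1, since merges of other blocks have not affected $\Sigma_{\nu_1}$ or $\Sigma_{\nu_2}$.

The conditions of M1–M3 remain true under restriction to any set containing both blocks. Moreover, deleting an element commutes with restriction. Hence the merges performed at $\nu$ can be repeated in step 3, and they produce the forest $\Sigma_\nu$.

*The labels.* Declare $x$ terminal exactly when it is a leaf of $F^\circ$, and set

$$d(x)=\left\lceil(1+\theta)^{2H}\,w'(\mathrm{anc}_{F^\circ}(x))\right\rceil_{\mathcal G}.$$

This is finite by the choice of $Z$. For a block $\beta$ of $\mathcal A$, let $a^\circ(\beta)$ be the $\hat w$-cost of its spine. Let $s^\circ(\beta)$ be the $w'$-cost of the proper ancestors, in $F^\circ$, of any of its roots. We show that after rounding at a node of depth $H-j$, every label satisfies

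$$a\le(1+\theta)^j\,a^\circ(\beta),\qquad s\ge(1+\theta)^{2H-j}\,s^\circ(\beta). \tag{6}$$

Leaves have no tokens, so consider an internal node, where $1\le j\le H$. Before step 3, both the inherited tokens and the new singletons satisfy (6) with $j-1$ in place of $j$. Every merge preserves the first inequality.

For the second inequality, write $\kappa=(1+\theta)^{2H-j+1}$. The merged block has $s^\circ=s^\circ(\beta_1)$. In M3, we have $s^\circ(\beta_2)=s^\circ(\beta_1)$, so the inequality is preserved. In M1 and M2, the port of $\beta_1$ is not a leaf of $F^\circ$. Hence $a^\circ(\beta_1)$ is finite and $s^\circ(\beta_2)=s^\circ(\beta_1)+a^\circ(\beta_1)$. Since $\kappa\ge(1+\theta)^{j-1}$,

$$s_2-a_1\ge\kappa\big(s^\circ(\beta_1)+a^\circ(\beta_1)\big)-(1+\theta)^{j-1}a^\circ(\beta_1)\ge\kappa\,s^\circ(\beta_1).$$

In particular, all labels created have $s\ge0$. Whenever $a^\circ(\beta)$ is finite, $a\le2a^\circ(\beta)\le Z$. Thus (4) yields (6) after rounding.

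All these transitions are therefore valid. At the root, exhaustive use of M1 leaves a single token.

*The charges.* By (4), $\hat C(x)\le(1+\gamma)C'_{F^\circ}(x)+1$. Suppose that $C_{F^*}(x)\le\rho T$, and let $Y=\max\{C_{F^*}(x),T\}$. By (3) and Lemma 1(b),

$$\delta\hat C(x)\le(1+\gamma)\big(C_{F^\circ}(x)+\gamma T\big)+\gamma T\le\big((1+\gamma)(1+4\gamma)+\gamma\big)Y\le(1+\epsilon)Y.$$

The charge of $x$ is then at most $\pi(x)g(Y)=\pi(x)g(C_{F^*}(x))$. If instead $C_{F^*}(x)>\rho T$, the same bound holds because $g(C_{F^*}(x))$ is the maximum of $g$. Summing over $x$ completes the proof. ∎

## 3. Approximation Scheme for the Average Cost

We now prove Theorem 2. In this section, $F^*$ denotes a solution that minimizes $\Psi$.

### 3.1. Technical overview

The average cost corresponds to the penalty $g(z)=z$, whose relevant range may be exponentially wide. Section 3.2 splits this penalty into bounded pieces. Each piece includes a surcharge for targets that are not found within its range, and a random shift makes the surcharges small. Section 3.3 runs the resulting strategies one after another. The surcharges pay for the unsuccessful attempts.

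### 3.2. Clustering cost scales

Let $m=1/\epsilon$ and $\xi\in\{0,\dots,m-1\}$. Define $T_i=2^{(i-2)m+\xi}$ for $i=0,\dots,I$, where $I$ is the first index with $T_I\ge nW$. Note that $(1+\epsilon)T_0\le2^{-m}\le\epsilon$. For $1\le i\le I$, let

$$g_i(z)=\begin{cases}0&\text{if }z\le T_{i-1},\\ z-T_{i-1}&\text{if }T_{i-1}<z\le T_i,\\ 2T_i-T_{i-1}&\text{if }z>T_i.\end{cases}$$

This penalty is $(T_{i-1},2^m)$-bounded.

**Lemma 7.** *For some $\xi$, we have $\sum_{i=1}^I\mathrm{OPT}_{g_i}\le(1+2\epsilon)\Psi(F^*)$.*

*Proof.* For every $z\ge0$,

$$\sum_ig_i(z)\le z+\sum_{i:\,T_i<z}T_i .$$

Each power of two equals $T_i$ for at most one pair $(i,\xi)$, and the powers of two below $z$ sum to at most $2z$. For a uniformly random $\xi$, the expectation of $\sum_ig_i(z)$ is thus at most $(1+2\epsilon)z$. Apply this with $z=C_{F^*}(x)$, multiply by $\pi(x)$, and sum over $x$. ∎

### 3.3. Concatenating the solutions

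For each $i$, let $F_i$ be the solution that Theorem 3 returns for $g_i$. Define

$$U_i=\{x:C_{F_i}(x)\le(1+\epsilon)T_i\}.$$

The set $U_i$ is closed under taking ancestors in $F_i$, and $U_I=V$. The *phase* of $x$ is the first $i$ with $x\in U_i$.

Order the vertices by phase, and order those of phase $i$ by depth in $F_i$. Call this order $\sigma$, and let $\bar F=F^\sigma$. By construction, a vertex of phase $i$ is preceded by all of its proper $F_i$-ancestors.

**Lemma 8.** *If $x$ has phase $j$, then*

$$C_{\bar F}(x)\le C_{F_j}(x)+(1+\epsilon)\sum_{i=1}^{j-1}T_i .$$

*In particular, all target costs are finite and $\bar F$ is a solution.*

*Proof.* Let $u\in\mathrm{anc}_{\bar F}(x)$ have phase $i$, so that $i\le j$. By (P1), $u$ is the $\sigma$-first vertex of some $u$–$x$ path. By (P2), one vertex of this path is an $F_i$-ancestor of all the others. That vertex must be $u$, since any proper $F_i$-ancestor of $u$ precedes $u$. Thus $u\in\mathrm{anc}_{F_i}(x)\cap U_i$.

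For $i<j$, this set is either empty or a path from the root of $F_i$. In the latter case, its cost equals $C_{F_i}$ at its lowest vertex, which is at most $(1+\epsilon)T_i$. For $i=j$, its cost is at most $w(\mathrm{anc}_{F_j}(x))$.

It remains to compare the cost paid at $x$ itself. If $x$ is a leaf of $F_j$, all its neighbors are $F_j$-ancestors of $x$ and precede it in $\sigma$. Then $x$ is also a leaf of $\bar F$. Otherwise, $x$ pays $w(x)$ in $F_j$ and at most $w(x)$ in $\bar F$. ∎

### 3.4. Analysis

The algorithm constructs $\bar F$ for every $\xi$ and returns the best of these solutions.

**Running time.** We apply Theorem 3 a total of $O(m+\log(nW))$ times, each with $\rho=2^m$ and hence $\alpha=O(k/\epsilon^2)$. All numbers have $(\log(nW)/\epsilon)^{O(1)}$ bits. This gives the running time in Theorem 2.

**Optimality gap.** Fix $\xi$ as in Lemma 7. Consider a vertex $x$ of phase $j$, and write $z_i=C_{F_i}(x)/(1+\epsilon)$. For $i<j$, we have $z_i>T_i$. Therefore

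$$\sum_{i=1}^Ig_i(z_i)\ge\sum_{i=1}^{j-1}(2T_i-T_{i-1})+z_j-T_{j-1}=\sum_{i=1}^{j-1}T_i+z_j-T_0 .$$

By Lemma 8 and the bound $(1+\epsilon)T_0\le\epsilon$,

$$C_{\bar F}(x)\le(1+\epsilon)\sum_ig_i(z_i)+\epsilon .$$

Since $C_{\bar F}(x)$ is either $0$ or at least $1$, it follows that $(1-\epsilon)C_{\bar F}(x)\le(1+\epsilon)\sum_ig_i(z_i)$. Multiply by $\pi(x)$ and sum over $x$. Theorem 3 and Lemma 7 give

$$\Psi(\bar F)\le\frac{1+\epsilon}{1-\epsilon}\sum_{i=1}^I\mathrm{OPT}_{g_i}\le\frac{(1+\epsilon)(1+2\epsilon)}{1-\epsilon}\,\Psi(F^*)\le(1+10\epsilon)\,\Psi(F^*).$$

Rescaling $\epsilon$ proves Theorem 2. ∎

## 4. Concluding Remarks

**Further questions.** The factor $n^{o(1)}$ in our running times comes from the $O((\log\log n)^3)$ exits allowed by Lemma 1 and from the precision of the labels. We do not know whether a number of exits depending only on $k$, $\epsilon$, and $\rho$ suffices, or whether linear time is achievable. It also remains to determine whether the $1/\epsilon^2$ in the exponent of Theorem 2 can be reduced to $1/\epsilon$.

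## Appendix A. Additional Proofs

### A.1. Proof of Lemma 2

Let $z_1,z_2$ be the highest and lowest vertices of $R$, and let $y_1,y_2$ be those of $\Gamma$. Let $z'\in Q$ be the highest vertex of the next run, and let $p$ be the parent of $z_1$. The swap replaces the parent–child pairs

$$(p,z_1),\ (z_2,y_1),\ (y_2,z')\qquad\text{by}\qquad(p,y_1),\ (y_2,z_1),\ (z_2,z').$$

If $z_1$ is the root, the pairs involving $p$ are omitted.

**Proof of item (b).** The vertices of $P(R)$ gain $\Gamma$ as ancestors, and the vertices of $P(\Gamma)$ lose $R$. All other ancestor sets are unchanged.

**Proof of item (a).** By (1), no edge of $G$ joins $R$ to $P(\Gamma)$. The new tree is therefore an elimination forest. Every vertex keeps its number of children, so the leaves are unchanged and the tree is a solution.

For tightness, we check that every vertex still has a neighbor in each child subtree. For $z\in R$, the subtree of its skeleton child loses only $P(\Gamma)$, which contains no neighbor of $z$. For $y\in\Gamma$, that subtree only grows. All other child subtrees keep their vertex sets.

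Finally, $P(R)\cup P(\Gamma)$ avoids $B$. The swap therefore only reorders one corridor, leaving the key vertices and the sets $P(v)$ unchanged.

**Proof of item (c).** Suppose first that $Q'\supseteq Q$. The only new pair that can be an exit of $Q'$ is $(p,y_1)$. If it is one, then $y_1\notin Q'$, so the removed pair $(z_2,y_1)$ was an exit.

Now suppose that $Q'\cap Q=\emptyset$. If $(p,y_1)$ is an exit, then so was $(p,z_1)$. If $(y_2,z_1)$ is an exit, then so was $(y_2,z')$. The pair $(z_2,z')$ is not an exit. ∎

### A.2. Proof of Claim 1

After the visit to $\nu$, every block of $\mathcal A$ is either contained in $Q_\nu$ or disjoint from it. Call the former blocks *inner*. The vertices of $B_\nu$ are still singletons. We may assume that $\mathcal A$ has more than one block, and we count three types of inner blocks.

1. *Leaves of $\mathcal A$.* The parent of such a block is not inner, since otherwise M1 would apply. Let $p\notin Q_\nu$ be the parent's port. The leaf block contains the entire subtree of a child of $p$ in $F^\circ$. By tightness, $p$ has a neighbor in $Q_\nu$, so $p\in B_\nu$. Since M3 does not apply, different inner leaves have different parents. There are at most $b$ blocks of this type.

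2. *Blocks with a child that is not inner.* The port of such a block and a root of that child form an exit of $Q_\nu$. Different blocks give different exits. By Lemma 1(a), there are at most $M$ blocks of this type.

3. *All other inner blocks.* Such a block has children, and all of them are inner. None of the children is a leaf, since M1 does not apply. There are at least two, since M2 does not apply.

Consider the subforest of $\mathcal A$ induced by the blocks of types 2 and 3. Each block of type 3 has at least two children in it, so all its leaves have type 2. Hence there are at most $M$ blocks of type 3. The total is at most $b+2M=K$. ∎
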